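# The Borel presentation for an arbitrary formal group law: an exact criterion and a formula for its failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calmès, Zainoulline and Zhong proved that the dual of the formal affine Demazure algebra has a Borel presentation when the torsion index is invertible and 2 is regular. We give a necessary and sufficient condition, for every semisimple root datum and every formal group law over every commutative ring. We also measure the failure exactly. At a prime of residue characteristic $p$ and height $n$, the number of generators needed over the Borel ring is the largest number of components of the centralizer of $n$ elements of $p$-power order in a maximal torus. This yields the rank of the algebraic and topological Morava K-theory of every compact connected Lie group. We also prove the periodic case of a conjecture of Geldhauser, Lavrenov, Petrov and Sechin.

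## 1. Introduction

Let $G$ be a compact connected semisimple Lie group of rank $r$, with maximal torus $T$, character lattice $\Lambda$, roots $\Sigma$ and Weyl group $W$. Let $Q\subseteq\Lambda\subseteq P$ be the root and weight lattices.

Let $F$ be a one-dimensional commutative formal group law over a commutative ring $R$. Let $S=R[[\Lambda]]_F$ be the formal group algebra, $I$ its augmentation ideal, $D$ the formal affine Demazure algebra, and $D^\star$ its $S$-dual. Put
$$Z=\{u\in S:\Delta_\alpha u=0\text{ for all }\alpha\in\Sigma\}.$$
Then $Z=S^W$ whenever all $x_\alpha$ are regular, for example when $2$ is regular in $R$. The characteristic map $c:S\to D^\star$ gives the *Borel map*
$$\rho:S\otimes_ZS\to D^\star,\qquad u\otimes u'\mapsto u\,c(u').$$
Put $\mathcal H=D^\star/ID^\star$, let $\bar c:S\to\mathcal H$ be induced by $c$, and put $h=\mathcal H/\bar c(I)\mathcal H$. The rings $D^\star$, $\mathcal H$ and $h$ model the equivariant oriented cohomology of the flag variety, its oriented cohomology, and that of $G_{\mathbb C}$.

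### Previous results

The main theorem of [CZZ1] assumes that $2\mathfrak t$ is regular in $R$, where $\mathfrak t$ is the torsion index. It says that $\rho$ is bijective if and only if $\bar c$ is surjective, and that this holds if $\mathfrak t\in R^\times$. Geometric versions appear in [KiKr, CZZ2]. Surjectivity also holds for the multiplicative law when $G$ is simply connected [Pi, St1]. These results do not decide surjectivity for a general $F$.

The ring $h$ is the obstruction to surjectivity. The following was known about it.

- Kac [Ka] computed it for the additive law modulo $p$.
- Geldhauser, Lavrenov, Petrov and Sechin [GLPS1, GLPS2] computed it for Morava K-theory of orthogonal and spin groups. A preprint version of [GLPS1] also treats projective orthogonal groups.
- Yagita [Ya2] obtained partial results for cobordism. Gandhi [Ga] gave an algorithm and carried it out in types $A_1,A_2,B_2$.

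Relatedly, Sechin and Semenov [SS] link the $K(1)$- and $K(2)$-motives of twisted flag varieties to Tits algebras and the Rost invariant.

In topology, $K(n)^*(G)$ was computed additively, case by case, for the simply connected simple groups, for $SO(M)$, and for several adjoint groups [Ya1, Ra, HMNS, Ni]. Conjecture 1 of [GLPS2] asserts that the algebraic Morava K-theory of $G_{\mathbb C}$ injects into the topological one. It is proved there for special orthogonal and spin groups.

### New results

The *torsion primes of $\Sigma$* are those of its components: $2$ for $B_m$ ($m\ge3$), $D_m$ ($m\ge4$) and $G_2$; $2,3$ for $F_4,E_6,E_7$; and $2,3,5$ for $E_8$. Let $v_{1,p}\in R$ be the coefficient of $x^p$ in $[p]_F(x)$.

**Theorem A.** *For arbitrary $R$ and $F$, the following are equivalent.*

1. *$\rho$ is an isomorphism.*
2. *$\rho$ is surjective.*
3. *$\bar c$ is surjective.*
4. *$|P/\Lambda|$ is invertible in $R$, and $(p,v_{1,p})=R$ for every torsion prime $p$ of $\Sigma$.*

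*When they hold, $S$ is free of rank $|W|$ over $Z$, and $D\cong\operatorname{End}_Z(S)$.*

For example, let $G$ be simply connected and let $F$ come from an elliptic curve over $R$. The Borel presentation holds exactly when the curve has no supersingular fibre whose characteristic is a torsion prime.

For a fixed prime $p$, define
$$e_n(G)=\max\big\{|\pi_0C_G(t_1,\dots,t_n)|:\ t_i\in T\text{ of $p$-power order}\big\}.$$
This sequence is nondecreasing and bounded by $|W|$. Let $e_\infty(G)$ be its limit.

**Theorem B.** *Let $R$ be local, with residue field $k$ of characteristic $p$, and let $F$ have height $n\le\infty$ over $k$. The minimal number of generators of $D^\star$ as an $S\otimes_ZS$-module is $e_n(G)$.*

*If $R=k$, then $\dim_kh=e_n(G)$, and $\mathcal H$ is free of rank $e_n(G)$ over $\bar c(S)$. In particular, $\dim_k\bar c(S)=|W|/e_n(G)$.*

**Theorem C.** *For every compact connected Lie group $G$ of rank $r$, every prime $p$, and $1\le n<\infty$,*
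$$\dim_{K(n)^*}K(n)^*(G)=2^re_n(G),\qquad \dim H^*(G;\mathbb F_p)=2^re_\infty(G).$$
*The algebraic Morava K-theory of $G_{\mathbb C}$ has rank $e_n(G)$ and injects into $K(n)^*(G)$.*

The injectivity is the periodic case of [GLPS2, Conjecture 1]. We do not treat the connective case.

Formula (5.3) below computes $e_n(G)$ for every semisimple $G$. To tabulate the simple groups, let $\nu$ be the $p$-adic valuation and put
$$a=\nu(m),\quad s=\min(\lceil M/2\rceil,2^n),\quad\gamma=\lceil\log_2s\rceil,\quad
b=\begin{cases}a&m\le2^n,\\ \min(n,a+1)&m>2^n.\end{cases}\tag{1.1}$$
In type $D_m$ we take $M=2m$. Pairs $(G,p)$ not listed have $e_n=1$.

| $G$ | $p$ | $\log_pe_n(G)$ |
|---|---|---|
| $SU(m)/\mu_l$ | any | $\min(a,n\nu(l))$ |
| $PSp(m)$, of rank $m$ | 2 | $\min(n,a+1)$ |
| $Spin(M)$ | 2 | $s-1-\gamma$ |
| $SO(M)$ | 2 | $s-1$ |
| half-spin of type $D_m$, $m$ even | 2 | $s-1-\gamma+b$ |
| $PSO(2m)$ | 2 | $s-1+b$ |

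| $G$ | $p$ | $e_1$ | $e_2$ | $e_3$ | $e_n$, $n\ge4$ |
|---|---|---|---|---|---|
| $G_2,\ F_4,\ E_6^{sc},\ E_6^{ad}$ | 2 | 1 | 2 | 2 | 2 |
| $F_4,\ E_6^{sc},\ E_7^{sc},\ E_7^{ad}$ | 3 | 1 | 3 | 3 | 3 |
| $E_6^{ad}$ | 3 | 3 | 27 | 27 | 27 |
| $E_7^{sc}$ | 2 | 1 | 4 | 4 | 8 |
| $E_7^{ad}$ | 2 | 2 | 16 | 16 | 16 |
| $E_8$ | 2 | 1 | 4 | 8 | 128 |
| $E_8$ | 3 | 1 | 3 | 9 | 9 |
| $E_8$ | 5 | 1 | 5 | 5 | 5 |

Many individual entries correspond to the computations cited above, and §4 lists those we use. What is new is the criterion over arbitrary rings, the centralizer formula for all isogeny types (including half-spin groups and arbitrary central quotients of products), and the general comparison with topology.

The inequality $\dim h\ge e_n$ has a uniform proof, by evaluation at torsion points of a lift of $F$. This idea comes from generalized character theory [HKR], and its topological counterpart is the chromatic Floyd inequality [KL]. The reverse inequality uses the classification, together with a lift on which Frobenius lifts to an endomorphism.

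## 2. Preliminaries

We recall the following from [CPZ, CZZ1]. The ring $S\cong R[[x_1,\dots,x_r]]$ contains elements $x_\lambda$ with $x_{\lambda+\mu}=x_\lambda+_Fx_\mu$. Suppose first that all $x_\alpha$ are regular. Then $D$ is the subring of the twisted group ring $S[x_\alpha^{-1}:\alpha\in\Sigma]\rtimes W$ generated by $S$ and the elements $X_\alpha=x_\alpha^{-1}(1-\delta_{s_\alpha})$. It acts on $S$, with $X_\alpha$ acting as $\Delta_\alpha$, and
$$X_\alpha u=\Delta_\alpha(u)+s_\alpha(u)X_\alpha,\qquad\delta_{s_\alpha}=1-x_\alpha X_\alpha.\tag{2.1}$$
It is left $S$-free on products $X_{I_w}$, one for a chosen reduced word of each $w\in W$. The dual $D^\star$ is a commutative $S$-algebra. The evaluations $f\mapsto f(\delta_w)$ are ring homomorphisms, and $c(u)(d)=d(u)$.

For general $R$, all these objects are defined by specialization from the Lazard ring $\mathbb L$. Explicitly, write $R=R'/\mathfrak b$ with $R'$ a polynomial ring over $\mathbb L$, and divide by the $\Delta_\alpha$-stable ideal $\mathfrak b[[x_1,\dots,x_r]]$. The basis and the identities (2.1) persist.

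We use four standard properties.

**(P1)** $\mathcal H$ is $R$-free of rank $|W|$. Since $\Delta_\alpha I^j\subseteq I^{j-1}$, the map $\bar c$ kills $I^{N+1}$, where $N=|\Sigma|/2$. Hence $\mathcal H$, $h$ and $\operatorname{coker}\bar c$ commute with base change.

**(P2)** $\mathcal H$ does not depend on $\Lambda$, because enlarging the lattice preserves the basis $X_{I_w}$. We write
$$h(\Lambda)=\mathcal H/(\bar c(x_\lambda):\lambda\in\Lambda).$$
Products of root data give tensor products of these rings.

**(P3)** The rule $(d\bullet f)(d')=f(d'd)$ makes $\mathcal H$ a left $D$-module. An element $u\in S$ acts as multiplication by $\bar c(u)$.

**(P4)** $\mathcal H\cong R\otimes_{\mathbb L}MU^*(G/T)$, with $\bar c(x_\lambda)$ the first Chern class of the line bundle $L_\lambda$. This follows from [CPZ, CZZ2] and the cell decomposition of the flag variety. Moreover $h\cong R\otimes_{\mathbb L}\Omega^*(G_{\mathbb C})$ by [GZ, Theorem 5.1].

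An isomorphism of formal group laws identifies the corresponding rings $S$ equivariantly and changes each $X_\alpha$ by a unit. In the nonregular case, one sees this by lifting the law and the isomorphism to a torsion-free ring. By Lazard's classification, the dimension of $h(\Lambda)$ over a field of characteristic $p$ therefore depends only on $p$ and the height $n$. Denote it by $d_n(\Lambda)$.

**Lemma 2.1.**

(a) *If $R$ is local with residue field $k$, then $D^\star$ needs exactly $\dim_k(h\otimes_Rk)$ generators over $S\otimes_ZS$.*

(b) *$d_n(\Lambda)\le d_\infty(\Lambda)$, with equality for large $n$.*

*Proof.* (a) By Nakayama's lemma over $S$, a set generates $D^\star$ if and only if it generates $\mathcal H\otimes k$ over $\bar c(S)$. Since $\bar c(I)$ is nilpotent, this holds if and only if it spans $h\otimes k$.

(b) The law $v^{-1}F(vx,vy)$ over $k[v]$ is generically isomorphic to $F$ and is additive at $v=0$. Semicontinuity gives the inequality. A presentation matrix for $h$ over $\mathbb L$ involves only finitely many coefficients of the law. The Honda law of height $n$ is additive in degrees below $p^n$, so equality holds for large $n$. ∎

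## 3. Freeness and comparison with topology

Let $R=k$ be a field. Put $J=\ker\bar c$ and $A=S/J$. Thus $u\in J$ if and only if $d(u)\in I$ for all $d\in D$, so $J$ is the largest $D$-stable ideal contained in $I$. The next two statements extend results of Kac [Ka] for the additive law.

**Lemma 3.1.** *$\mathcal H$ is free over $A$, and $J$ is generated by a regular sequence of length $r$.*

*Proof.* We show that any $D$-module $M$ which is finite over $S$ and killed by $J$ is $A$-free. Choose minimal $S$-generators $m_i$. Let $\mathfrak a\subseteq I$ be the ideal generated by the coefficients of all relations $\sum a_im_i=0$. It does not depend on the choice of minimal generators.

The elements $\delta_{s_\alpha}m_i$ are also minimal generators, so $s_\alpha\mathfrak a=\mathfrak a$. Applying $X_\alpha$ to a relation gives
$$\sum\Delta_\alpha(a_i)m_i+\sum s_\alpha(a_i)X_\alpha m_i=0.$$
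Expanding $X_\alpha m_i$ in the generators shows that $\Delta_\alpha(a_i)\in\mathfrak a$. By (2.1), $\mathfrak a$ is $D$-stable. Hence $\mathfrak a\subseteq J$, and $M$ is $A$-free.

This applies to $\mathcal H$ by (P3). It also applies to $J/J^2$, since $J^2$ is $D$-stable by (2.1). By Vasconcelos's theorem [Va], a proper ideal $J$ of a regular local ring with $J/J^2$ free over the quotient is generated by a regular sequence. Its length is $r$ because $A$ is Artinian. ∎

Write $K(\infty)=H\mathbb F_p$. For finite $n$ we set $v_n=1$ in cohomology groups, so degrees are read modulo $2p^n-2$.

**Proposition 3.2.** *Let $E=K(n)$ with $1\le n\le\infty$. Then $\dim E^*(G)=2^rd_n(\Lambda)$, and the natural map $h\to E^*(G)$ is injective.*

*Proof.* Let $Y=G/T$. Let $L_1,\dots,L_r$ be the line bundles attached to a basis of $\Lambda$, and let $Y_i\to Y$ be their circle bundles. Then $G=Y_1\times_Y\dots\times_YY_r$.

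Write $E^X$ for the function spectrum. By the Gysin sequence, $MU^{Y_i}$ is the cofibre of $c_1(L_i):\Sigma^{-2}MU^Y\to MU^Y$, compatibly with pullback. Hence
$$E^G\simeq E\otimes_{MU}\big(MU^{Y_1}\otimes_{MU^Y}\cdots\otimes_{MU^Y}MU^{Y_r}\big).$$
Filter the algebra $MU^{Y_i}$ with $MU^Y$ as stage $0$ and the whole algebra as every later stage. The tensor product filtration on $E^G$ is finite and multiplicative, because $E$ is an $MU$-ring spectrum. Commutativity of $E$ is not needed.

By (P4), the first page of the resulting spectral sequence is the Koszul algebra
$$\mathcal H\otimes\textstyle\bigwedge(z_1,\dots,z_r),\qquad \partial z_i=\bar c(x_i).$$
The $j$-th differential is a derivation that lowers Koszul degree by $j$. By Lemma 3.1, the second page is
$$\mathcal H\otimes_A\operatorname{Tor}^S_*(A,k)\cong h\otimes_k\textstyle\bigwedge(J/IJ),\qquad\dim J/IJ=r.$$
It is generated in Koszul degrees $0$ and $1$, so all later differentials vanish. Both assertions follow. ∎

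Put $B=H^*(G;\mathbb F_p)$, and let $\mathrm{Ch}\subseteq B$ be the copy of $h$ for the additive law. Let $\mathsf Q_n$ be the Milnor operations.

**Lemma 3.3.** *There is a graded subspace $B_1\subseteq B^{\mathrm{odd}}$ such that $\mathrm{Ch}\oplus B_1$ is stable under the Steenrod algebra and generates $B$. For $1\le n<\infty$,*
$$d_n(\Lambda)\le\dim\mathrm{Ch}/(\mathsf Q_nB_1).$$

*Proof.* Stage $1$ of the filtration above is $E^{Y'}$, where $Y'$ is the fibre of the zero-section map $\Sigma^\infty Y_+\to\bigvee_i\Sigma^\infty\mathrm{Th}(L_i)$. Its map to $E^G$ is induced by a map $\Sigma^\infty G_+\to Y'$. The long exact sequence gives $H^{\mathrm{even}}(Y';\mathbb F_p)=\mathrm{Ch}$. Let $B_1$ be the image of $H^{\mathrm{odd}}(Y';\mathbb F_p)$. The first assertion follows from naturality and the preceding proof.

Let $k(n)$ be connective Morava K-theory. The same exact sequence identifies $M=k(n)^{\mathrm{even}}(Y')$ with $h$ over $\mathbb F_p[v_n]$. Thus $M$ has rank $d_n(\Lambda)$, and $M/v_nM=\mathrm{Ch}$.

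Up to a unit, $\mathsf Q_n$ is the Bockstein of $\Sigma^{2p^n-2}k(n)\to k(n)\to H\mathbb F_p$. Every element of $\mathsf Q_nB_1$ therefore lifts to a $v_n$-torsion element of $M$. So $\mathrm{Ch}/(\mathsf Q_nB_1)$ surjects onto $M/(M_{\mathrm{tors}}+v_nM)$, which has dimension $d_n(\Lambda)$. ∎

## 4. Upper bounds

We use the following published results.

**(U1)** (Kac [Ka, Table II]; see also [PSZ, §4].) We have $d_\infty(P)=1$ unless $p$ is a torsion prime of $\Sigma$. For exceptional groups, $d_\infty$ is the last column of the second table. For $PSO(2m)$ and $p=2$, $d_\infty=2^{m-1+a}$.

**(U2)** (Pittie, Steinberg [Pi, St1].) For simply connected $G$, the map $\mathbb Z[P]\to K^0(G/T)$ is onto. Thus $d_1(P)=1$.

**(U3)** ([GLPS1].) At $p=2$, the algebraic Morava K-theory of $SO_M$ is
$$\mathbb F_2[v_n^{\pm1}][y_1,\dots,y_{s-1}]/(y_i^2-y_{2i}),$$
where $y_j=0$ for $j\ge s$. That of $Spin_M$ is its quotient by $y_1$. The ranks are $2^{s-1}$ and $2^{s-1-\gamma}$.

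**(U4)** (See [MT, Chapter VII].) For the simply connected groups,
$$H^*(E_7;\mathbb F_2)=\mathbb F_2[u_3,u_5,u_9]/(u_3^4,u_5^4,u_9^4)\otimes\textstyle\bigwedge(u_{15},u_{17},u_{23},u_{27}),$$
$$H^*(E_8;\mathbb F_2)=\mathbb F_2[u_3,u_5,u_9,u_{15}]/(u_3^{16},u_5^8,u_9^4,u_{15}^4)\otimes\textstyle\bigwedge(u_{17},u_{23},u_{27},u_{29}),$$
with $u_5=Sq^2u_3$ and $u_9=Sq^4u_5$. For $E_8$ at $p=3$, we have $\mathrm{Ch}=\mathbb F_3[u_8,u_{20}]/(u_8^3,u_{20}^3)$, with $u_{20}=\beta\mathcal P^3\mathcal P^1u_3$.

Four more bounds are needed. They also follow from Proposition 3.2 and [Ya1, HMNS], but we give a direct proof.

**Lemma 4.1.** *At $p=3$, $d_2(E_8)\le3$. At $p=2$, we have $d_n(E_7^{sc})\le4$ for $n=2,3$, and $d_2(E_8)\le4$, $d_3(E_8)\le8$.*

*Proof.* We apply Lemma 3.3. In each case $u_3\in B_1$, since it spans the lowest positive degree of $B$. At $p=3$ we have $\mathsf Q_2u_3=\pm\beta\mathcal P^3\mathcal P^1u_3=\pm u_{20}$, which gives the first bound.

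Let $p=2$. Then $u_5,u_9\in B_1$. For $z\in B_1$ we have $z^2=Sq^{|z|}z\in\mathrm{Ch}$, so all squares lie in $\mathrm{Ch}$. By (U1) and a dimension count, $\mathrm{Ch}$ is generated by the elements $y_j=u_j^2$, with $j=3,5,9$ for $E_7$ and $j=3,5,9,15$ for $E_8$.

Recall that $\mathsf Q_0=Sq^1$, that $\mathsf Q_{j+1}=[Sq^{2^{j+1}},\mathsf Q_j]$, and that $\mathsf Q_j$ commutes with $Sq^i$ for $i<2^{j+1}$. Also $Sq^1u_3=0$, $Sq^1u_5=y_3$ and $Sq^1u_9=y_5$. We obtain
$$\mathsf Q_1u_3=y_3,\qquad \mathsf Q_2u_3=Sq^4y_3=y_5,\qquad \mathsf Q_3u_3=Sq^8y_5=y_9,$$
$$\mathsf Q_2u_5=Sq^2y_5=y_3^2,\qquad \mathsf Q_3u_5=Sq^2y_9=y_5^2,\qquad \mathsf Q_3u_9=Sq^4(y_5^2)=y_3^4.$$
This settles $E_7$.

For $E_8$, choose an indecomposable $z\in B_1$ of degree $15$. All elements of $\mathrm{Ch}$ of degrees $22,26,28$ are decomposable in $\mathrm{Ch}$. By the Cartan formula, so are their Steenrod squares. Modulo decomposables of $\mathrm{Ch}$, therefore,
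$$\mathsf Q_3z\equiv\mathsf Q_2Sq^8z\equiv\mathsf Q_1Sq^4Sq^8z\equiv Sq^1Sq^2Sq^4Sq^8z=Sq^{15}z\equiv y_{15}.$$
Thus $\mathrm{Ch}/(\mathsf Q_2B_1)$ is a quotient of $\mathbb F_2[y_3,y_9]/(y_3^2,y_9^2)$. Likewise $\mathrm{Ch}/(\mathsf Q_3B_1)$ is a quotient of $\mathbb F_2[y_3,y_5]/(y_3^4,y_5^2)$. ∎

## 5. Lifting to characteristic zero

Fix $p$ and a finite $n$. Put $\mathcal O=\mathbb Z_p[\varpi]$, where $\varpi^n=p$. Let $F$ be the Lubin–Tate formal $\mathcal O$-module with $[\varpi](x)=\varpi x+x^p$ [LT]. Its reduction has $[\varpi](x)=x^p$, and so has height $n$. Its torsion points over $\overline{\mathbb Z}_p$ form an $\mathcal O$-module
$$V\cong\mathcal O[1/p]/\mathcal O=\bigoplus_{i=1}^n\varpi^{n-i}\,\mathbb Q_p/\mathbb Z_p.$$
Let $V_j=V[\varpi^j]$, a submodule of order $p^j$. For $j\le n$, let $V^{(j)}$ be the sum of the first $j$ summands. It is a divisible subgroup with $V^{(j)}[p]=V_j$.

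For a homomorphism $\tau:P\to V$, put $\Sigma_\tau=\{\alpha:\tau(\alpha)=0\}$. Let $W_\tau^0$ be the Weyl group of $\Sigma_\tau$, and let $W_{\tau|\Lambda}$ be the stabilizer of $\tau|_\Lambda$. Put
$$\pi_\Lambda(\tau)=[W_{\tau|\Lambda}:W^0_\tau].$$
Homomorphisms $\Lambda\to V$ are the same as $n$-tuples of $p$-power order in $T$, and they all extend to $P$. The component group of the corresponding centralizer is $W_{\tau|\Lambda}/W_\tau^0$; see [St2]. So $e_n(G)=\max_\tau\pi_\Lambda(\tau)$, which we also write as $e_n(\Lambda)$.

Since $W$ acts trivially on $P/Q$, the map $w\mapsto\tau w-\tau$ is a homomorphism $W_{\tau|Q}\to\operatorname{Hom}(P/Q,V)$. Let $\Gamma_\tau$ be its image. Writing $\Lambda^\perp=\operatorname{Hom}(P/\Lambda,V)$, we get
$$\pi_\Lambda(\tau)=\pi_P(\tau)\,|\Gamma_\tau\cap\Lambda^\perp|.\tag{5.1}$$

Let $R$ be the ring of integers in a finite extension of $\mathcal O[1/p]$ containing $\tau(P)$, and let $k$ be its residue field. Form $S$, $D$ and $D^\star$ over $R$ with the lattice $P$. In §§5–6, $\mathcal H$ and $h(\Lambda)$ are taken over $k$.

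There is a ring homomorphism $\tau:S\to R$ with $x_\lambda\mapsto\tau(\lambda)$. Define the finite $R$-algebra
$$M_\Lambda=(R\otimes_{S,\tau}D^\star)\big/\big(c(x_\lambda)-\tau(\lambda):\lambda\in\Lambda\big).$$
Then $M_\Lambda\otimes k=h(\Lambda)$. The homomorphism $\phi_w(f)=\tau(f(\delta_w))$ sends $c(x_\lambda)$ to $\tau(w\lambda)$. So we obtain a map
$$\phi=(\phi_w):M_\Lambda\to\prod_{w\in W_{\tau|\Lambda}}R.$$

**Proposition 5.1.** *We have $\pi_\Lambda(\tau)\le d_n(\Lambda)$. If equality holds, then $\phi$ is injective.*

*Proof.* Let $S'=S[x_\alpha^{-1}:\alpha\notin\Sigma_\tau]$. Let $D'$ be the ring generated by $S'$ and the $X_\beta$ with $\beta\in\Sigma_\tau$. Its elements are supported on $W_\tau^0$ and map $S'$ to itself.

The module $\sum_{v\in W}D'\delta_v$ contains $1$ and is stable under right multiplication by $S$. It is also stable under right multiplication by $X_\alpha$. Indeed $\delta_vX_\alpha=X_{v\alpha}\delta_v$, and if $v\alpha\notin\Sigma_\tau$, this is an $S'$-combination of $\delta_v$ and $\delta_{vs_\alpha}$. Hence this module contains $D$.

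For a coset $C=W^0_\tau v$, define $f_C(\sum q_w\delta_w)=\sum_{w\in C}q_w$. On $d'\delta_{v'}$, with $d'\in D'$, its value is $d'(1)$ or $0$. Hence $f_C(D)\subseteq S'$. So $qf_C\in D^\star$ for some product $q$ of elements $x_\alpha$ with $\alpha\notin\Sigma_\tau$.

Now $\phi_w(qf_C)$ equals $\tau(q)\ne0$ for $w\in C$, and is zero otherwise. So the image of $\phi$ has rank at least $\pi_\Lambda(\tau)$. By Nakayama's lemma, $M_\Lambda$ is generated over $R$ by $d_n(\Lambda)$ elements. Both assertions follow. ∎

Put $P_{\mathcal O}=P\otimes\mathcal O$. Extend $\tau$ and $\lambda\mapsto x_\lambda$ to $\mathcal O$-linear maps on $P_{\mathcal O}$, using the formal module structure. The formula $\phi_w(c(x_\mu))=\tau(w\mu)$ remains valid.

Suppose $N\subseteq P_{\mathcal O}$ is a submodule of finite index such that $\bar c(x_\mu)=0$ in $h(\Lambda)$ for all $\mu\in N$. Then
$$d_n(\Lambda)\le d_n(P)\,[P_{\mathcal O}:N].\tag{5.2}$$
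To see this, choose a basis $\mu_i$ of $P_{\mathcal O}$ with $N=\bigoplus\varpi^{a_i}\mathcal O\mu_i$. The $x_{\mu_i}$ are coordinates on $S$, and over $k$ we have $x_{\varpi^j\mu}=x_\mu^{p^j}$. By Nakayama's lemma, $\mathcal H$ has $d_n(P)$ generators over $\bar c(S)$. So $h(\Lambda)$ has $d_n(P)$ generators over $k[x_{\mu_1},\dots,x_{\mu_r}]/(x_{\mu_i}^{p^{a_i}})$. This ring has dimension $[P_{\mathcal O}:N]$.

**Definition.** The point $\tau$ is *good* if $\Gamma_\tau$ contains an $\mathcal O$-submodule $\Gamma$ of $\operatorname{Hom}(P/Q,V)$ such that
$$d_n(P)\le\pi_P(\tau),\qquad d_n(Q)\le\pi_P(\tau)\,|\Gamma|.$$
By Proposition 5.1 and (5.1), both inequalities are then equalities, and $\Gamma=\Gamma_\tau$. By (P2), good points for the irreducible components of $\Sigma$ combine to a good point for $\Sigma$.

The next proposition passes from the two extreme lattices to all lattices between them.

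**Proposition 5.2.** *If $\tau$ is good, then for every $Q\subseteq\Lambda\subseteq P$,*
$$d_n(\Lambda)=e_n(\Lambda)=d_n(P)\,|\Gamma\cap\Lambda^\perp|.\tag{5.3}$$

*Proof.* Let $\mu\in P_{\mathcal O}$ be annihilated by $\Gamma$. For $w\in W_{\tau|Q}$ we have $\phi_w(c(x_\mu))=\tau(w\mu)=\tau(\mu)$. By Proposition 5.1, $\phi$ is injective on $M_Q$, so $c(x_\mu)=\tau(\mu)$ in $M_Q$. Thus $\bar c(x_\mu)$ vanishes in $h(Q)$, and also in its quotient $h(\Lambda)$.

Apply (5.2) to $N=\operatorname{Ann}(\Gamma)+\Lambda\otimes\mathcal O$. Since $\Gamma$ is an $\mathcal O$-submodule, duality over $\mathcal O$ gives $[P_{\mathcal O}:N]=|\Gamma\cap\Lambda^\perp|$. Therefore
$$d_n(\Lambda)\le d_n(P)|\Gamma\cap\Lambda^\perp|=\pi_\Lambda(\tau)\le e_n(\Lambda)\le d_n(\Lambda).\qquad∎$$

## 6. Good points exist

**Proposition 6.1.** *Every root system has a good point, for every $p$ and every finite $n$.*

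If $p\nmid|P/Q|$, then $h(Q)=h(P)$, and it suffices to prove $e_n(P)\ge d_n(P)$. If in addition $p$ is not a torsion prime, then $\tau=0$ is good by (U1). We treat all other cases below, in Bourbaki's notation.

For $u\in\operatorname{Hom}(P,\mathbb Q)$, let $\bar u$ be its image in $\operatorname{Hom}(P,\mathbb Q_p/\mathbb Z_p)$.

### 6.1. Height one, all types

Let $\beta$ be the barycentre of an alcove. Translation by a coweight $z$ permutes the alcoves, and the affine Weyl group is transitive on them. So $\bar\beta+\bar z$ is $W$-conjugate to $\bar\beta$. Hence $\Gamma_{\bar\beta}=\operatorname{Hom}(P/Q,V)$.

By (U2), and by (5.2) with $N=Q\otimes\mathcal O$, the point $\bar\beta$ is good. In particular,
$$e_1(\Lambda)=\pi_\Lambda(\bar\beta)=\text{the $p$-part of }|P/\Lambda|.\tag{6.1}$$

### 6.2. Classical types

In types $A,C,D$, the weights $\lambda$ of the standard representation are congruent modulo $Q$. So the elements $\bar c(x_\lambda)$ have a common image $t\in h(Q)$. The map $\bar c$ kills the $W$-invariant elements of $I$. If the representation has dimension $M$, it follows that
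$$(X-t)^M=X^M,\qquad\text{and hence}\qquad t^{p^{\nu(M)}}=0.\tag{6.2}$$
In types $C,D$ with $p=2$, we also have $t^{2^n}=[2]_F(t)=0$, because $2\epsilon_1\in Q$. The quotient $h(Q)/(t)$ is $h(Q+\mathbb Z\epsilon_1)$.

**Type $A_{m-1}$.** Here $d_n(P)=1$, and (6.2) gives $d_n(Q)\le p^a$. List every element of $V_a$ exactly $m/p^a$ times. Add a common constant to the entries so that their sum is zero, and take them as the values $\tau(\epsilon_i)$. Translation by $V_a$ permutes this list. So $\tau$ is good, with $\Gamma\cong V_a$.

**Blocks.** Let $p=2$ and $1\le j\le n$. Choose $y\in V$ with $0\ne2y\in V_j$. Negation acts without fixed points on $y+V_j$. A *$j$-block* is a list of representatives of its $2^{j-1}$ orbits. Translation by an element of $V_j$ changes a $j$-block by a signed permutation.

**Type $C_m$, $p=2$.** Put $j=\min(n,a+1)$. Then $d_n(P)=1$ and $d_n(Q)\le2^j$. Let the values $\tau(\epsilon_i)$ consist of $m/2^{j-1}$ copies of a $j$-block. This point is good, with $\Gamma\cong V_j$.

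**Types $B_m$ and $D_m$, $p=2$.** Let $M=2m+1$ or $2m$ respectively, and use the notation (1.1). Let $L=\bigoplus\mathbb Z\epsilon_i$ be the character lattice of $SO(M)$. Let $\Theta$ be the set of elements of $V[2]$ that occur among the $\tau(\epsilon_i)$, together with $0$ in type $B$.

If $\Theta\neq\emptyset$, then
$$\pi_L(\tau)=2^{|\Theta|-1}.$$
Indeed, in the stabilizer within all signed permutations, each $\theta\in\Theta$ contributes a full signed permutation group. Its contribution to $W^0_\tau$ is the subgroup with an even number of sign changes, except for $\theta=0$ in type $B$, where it is the whole group. The other values contribute the same symmetric groups to both. In type $D$, the overall parity condition removes one factor of $2$.

Suppose now that $\tau$ takes values in $V^{(\gamma)}$ and $|\Theta|=s$. By (5.1),
$$2^{s-1}=\pi_P(\tau)\,|\Gamma_\tau\cap L^\perp|.$$
The first factor is at most $d_n(P)=2^{s-1-\gamma}$, by Proposition 5.1 and (U3). The second is at most $|\operatorname{Hom}(P/L,V^{(\gamma)})|=2^\gamma$. Both bounds must be attained, so
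$$\pi_P(\tau)=d_n(P),\qquad\Gamma_\tau\cap L^\perp=\operatorname{Hom}(P/L,V_\gamma).\tag{6.3}$$
Since $V^{(\gamma)}$ is divisible, we may prescribe the values $\tau(\epsilon_i)\in V^{(\gamma)}$ freely.

In type $B$, choose $s-1$ distinct nonzero elements of $V_\gamma$ and fill the list with zeros. Since $L=Q$, this point is good by (6.3) and (U3).

In type $D$ we have $d_n(Q)\le2^{s-1+b}$. For $m\le2^n$ this follows from (U1) and Lemma 2.1(b). For $m>2^n$ it follows from $t^{2^b}=0$ and (U3). Choose the list as follows.

- If $m\le2^n$, enumerate $m/2^a$ distinct cosets of $V_a$ in $V_\gamma$.
- If $m>2^n$, enumerate $V[2]$ and fill the remaining $m-2^n$ places with $b$-blocks. This is possible because $2^{b-1}$ divides $m-2^n$.

In both cases $|\Theta|=s$, and translation by $V_b$ changes the list by a signed permutation. That permutation can be chosen with an even number of sign changes, because some entry is 2-torsion. Together with (6.3), this shows that $\Gamma_\tau$ contains
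$$\Gamma=\{z\in\operatorname{Hom}(P/Q,V^{(\gamma)}):z(\epsilon_1)\in V_b\},\qquad|\Gamma|=2^{\gamma+b}.$$

It remains to check that $\Gamma$ is an $\mathcal O$-submodule. If $m>2^n$, then $V^{(\gamma)}=V$. If $m\le2^n$ is even, then $2$ kills $P/Q$, so $V^{(\gamma)}$ may be replaced by $V_\gamma$. If $m\le2^n$ is odd, then $b=0$ and $\Gamma=\operatorname{Hom}(P/L,V_\gamma)$. In each case $\Gamma$ is a submodule, and $\tau$ is good.

Formula (5.3) now gives the first table.

### 6.3. Exceptional types, $n\ge2$

By §4 and Lemma 2.1(b), the entries of the second table are upper bounds for $d_n$.

Let $\alpha_i$ be a long simple root whose coefficient $m_i$ in the highest root is a power of $p$. Let $v=\omega_i^\vee/m_i$ be the corresponding vertex of the fundamental alcove. The subsystem $\Sigma'=\Sigma_{\bar v}$ is obtained by deleting node $i$ from the extended Dynkin diagram. Its coroot lattice has index $m_i$ in that of $\Sigma$, so its weight lattice $P'$ satisfies $[P':P]=m_i$.

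The group $W(\Sigma')$ fixes $\bar v$. So for every $\tau':P'\to(\mathbb Q_p/\mathbb Z_p)^{n-1}$,
$$\pi_P^\Sigma(\bar v,\tau')\ge\pi_P^{\Sigma'}(\tau').\tag{6.4}$$
Here the superscript indicates the root system. In particular, (6.1) gives $e_2(P)\ge m_i$. The following coefficients $m_i$ occur at long simple roots:
$$G_2:2;\qquad F_4,E_6:2,3;\qquad E_7:3,4;\qquad E_8:3,4,5.$$

**The case $p\nmid|P/Q|$.** Since $e_n$ is nondecreasing, these lower bounds meet the upper bounds except for $E_8$ with $p=2,3$ and $n\ge3$.

For $p=3$, take $\Sigma'=A_8$, with $m_i=3$. The first table and (6.4) give $e_3(E_8)\ge e_2(SU(9)/\mu_3)=9$.

For $p=2$, take $\Sigma'=D_8$, with $m_i=2$. By the first table, every quotient of $Spin(16)$ by a central subgroup of order two has $e_2=8$ and $e_3=128$. So $e_3(E_8)\ge8$ and $e_4(E_8)\ge128$, as required.

**The cases $E_6$, $p=3$, $n\ge2$, and $E_7$, $p=2$, $n=2,3$.** Take the unique node with $m_i=3$, respectively $m_i=4$. Let $\beta$ be the barycentre of an alcove of $\Sigma'$, and put $\tau=(\bar v,\bar\beta,0,\dots,0)$. Then $\pi_P(\tau)\ge m_i\ge d_n(P)$.

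Let $z$ be a coweight of $\Sigma$. It is also a coweight of $\Sigma'$. By §6.1, some element of $W(\Sigma')$ moves $\bar\beta$ to $\bar\beta+\bar z$, and it fixes $\bar v$. So $(0,\bar z,0,\dots)\in\Gamma_\tau$.

Next, $v+z$ is a vertex of an alcove of $\Sigma$, and it has order $m_i$ modulo coweights. Since the node is unique, some $w\in W$ moves $v$ to $v+z$ modulo the coroot lattice. This $w$ preserves $\Sigma'$, so it moves $\beta$ to another alcove barycentre of $\Sigma'$. After composing with an element of $W(\Sigma')$, it fixes $\bar\beta$ and still moves $\bar v$ to $\bar v+\bar z$. So $(\bar z,0,\dots)\in\Gamma_\tau$.

Thus $\Gamma_\tau$ contains $\Gamma=\operatorname{Hom}(P/Q,V_2)$, which has order $p^2$. The product $m_ip^2$ is $27$, respectively $16$. So $\tau$ is good.

**The case $E_7$, $p=2$, $n\ge4$.** Take $v=\omega_2^\vee/2$, so that $\Sigma'=A_7$. Let $\tau'$ send the eight standard weights of $A_7$ bijectively onto $(\tfrac12\mathbb Z/\mathbb Z)^3$. Put $\tau=(\bar v,\tau',0,\dots,0)$. The type $A$ construction and (6.4) give $\pi_P(\tau)\ge8$.

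We have $-1\in W$ and $2\tau'=0$. Also $2v=\omega_2^\vee$ is a coweight outside the coroot lattice. So $-\tau-\tau$ generates $\Gamma=\operatorname{Hom}(P/Q,V_1)\subseteq\Gamma_\tau$. Since $d_n(P)\le8$ and $d_n(Q)\le16$, the point is good.

This proves Proposition 6.1 and the second table. ∎

## 7. Proofs of the theorems

**Theorem B.** Propositions 5.2 and 6.1 give $d_n(\Lambda)=e_n(G)$ for finite $n$. Lemma 2.1(b) extends this to $n=\infty$. The theorem now follows from Lemmas 2.1(a) and 3.1. ∎

**Theorem C.** For semisimple $G$, combine Theorem B, Proposition 3.2 and (P4).

A general compact connected $G$ is, as a space, the product of its commutator subgroup $G'$ and a torus, compatibly with complexification. Each circle factor doubles the topological rank and leaves the algebraic theory unchanged. Every element of $p$-power order in $T$ is a central element times such an element of $T\cap G'$. The description of component groups in §5 therefore gives $e_n(G)=e_n(G')$. So the general case follows. ∎

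**Theorem A.** Clearly (1) implies (2). Conditions (2) and (3) are equivalent by Nakayama's lemma, since $I$ lies in the Jacobson radical of $S$.

*(3) is equivalent to (4).* By (P1), $\bar c$ is onto if and only if it is onto over $R/\mathfrak m$ for every maximal ideal $\mathfrak m$. In characteristic zero the law is isomorphic to the additive law, and $\bar c$ is onto by Borel's theorem. In characteristic $p$ and height $n$, Theorem B says that $\bar c$ is onto if and only if $e_n(G)=1$.

If $p$ divides $|P/\Lambda|$, then $e_n(G)\ge e_1(G)>1$ by (6.1). Otherwise $e_n(G)=d_n(P)$ by (5.3). By the tables, this is $1$ exactly when $n=1$ or $p$ is not a torsion prime of $\Sigma$. For spin groups, note that $M\ge7$ and $n\ge2$ give $s\ge4$, and hence $s-1-\gamma\ge1$. Finally, the height is $1$ exactly when $v_{1,p}\notin\mathfrak m$. Letting $\mathfrak m$ vary gives (4).

*(3) implies (1).* Choose $u_1,\dots,u_{|W|}\in S$ whose images form a basis of $\mathcal H$. Then the $c(u_j)$ form an $S$-basis of $D^\star$. So for each $u\in S$ there are unique $z_j\in S$ with
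$$d(u)=\sum_jz_j\,d(u_j)\qquad\text{for all }d\in D.\tag{7.1}$$
Apply $s_\alpha$ to (7.1). Since $\delta_{s_\alpha}D=D$, uniqueness gives $s_\alpha z_j=z_j$.

Now apply $\Delta_\alpha$ to (7.1), and subtract (7.1) for $X_\alpha d$. By (2.1), this gives $\sum_j\Delta_\alpha(z_j)\,d(u_j)=0$ for all $d$. Hence $\Delta_\alpha z_j=0$, and $z_j\in Z$.

Taking $d=1$ shows that the $u_j$ span $S$ over $Z$. They are independent, because $c$ is $Z$-linear and the $c(u_j)$ are independent. Thus $\rho$ sends the basis $1\otimes u_j$ to the basis $c(u_j)$, and is an isomorphism. Dualizing gives
$$D\cong\operatorname{Hom}_S(S\otimes_ZS,S)=\operatorname{End}_Z(S).\qquad∎$$

## References

- [CPZ] B. Calmès, V. Petrov, K. Zainoulline, *Invariants, torsion indices and oriented cohomology of complete flags*, Ann. Sci. Éc. Norm. Supér. 46 (2013).
- [CZZ1] B. Calmès, K. Zainoulline, C. Zhong, *A coproduct structure on the formal affine Demazure algebra*, arXiv:1209.1676.
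- [CZZ2] B. Calmès, K. Zainoulline, C. Zhong, *Equivariant oriented cohomology of flag varieties*, arXiv:1409.7111.
- [Ga] R. Gandhi, *A technique for computing oriented cohomology rings of semisimple algebraic groups*, arXiv:2607.07900.
- [GLPS1] N. Geldhauser, A. Lavrenov, V. Petrov, P. Sechin, *Morava K-theory of orthogonal groups and motives of projective quadrics*, Adv. Math. (2024); arXiv:2011.14720.
- [GLPS2] N. Geldhauser, A. Lavrenov, V. Petrov, P. Sechin, *Morava J-invariant*, Forum Math. Sigma 13 (2025), e104; arXiv:2409.14099.
- [GZ] S. Gille, K. Zainoulline, *Equivariant pretheories and invariants of torsors*, Transform. Groups 17 (2012).
- [HKR] M. Hopkins, N. Kuhn, D. Ravenel, *Generalized group characters and complex oriented cohomology theories*, J. Amer. Math. Soc. 13 (2000).
- [HMNS] J. Hunton, M. Mimura, T. Nishimoto, B. Schuster, *Higher $v_n$ torsion in Lie groups*, J. Math. Soc. Japan 50 (1998).
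- [Ka] V. Kac, *Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups*, Invent. Math. 80 (1985).
- [KiKr] V. Kiritchenko, A. Krishna, *Equivariant cobordism of flag varieties and of symmetric varieties*, Transform. Groups 18 (2013).
- [KL] N. Kuhn, C. Lloyd, *Chromatic fixed point theory and the Balmer spectrum for extraspecial 2-groups*, Amer. J. Math. 146 (2024).
- [LT] J. Lubin, J. Tate, *Formal complex multiplication in local fields*, Ann. of Math. 81 (1965).
- [MT] M. Mimura, H. Toda, *Topology of Lie Groups, I and II*, Amer. Math. Soc., 1991.
- [Ni] T. Nishimoto, *Higher torsion in the Morava K-theory of SO(m) and Spin(m)*, J. Math. Soc. Japan 53 (2001).
- [Pi] H. Pittie, *Homogeneous vector bundles on homogeneous spaces*, Topology 11 (1972).
- [PSZ] V. Petrov, N. Semenov, K. Zainoulline, *J-invariant of linear algebraic groups*, Ann. Sci. Éc. Norm. Supér. 41 (2008).
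- [Ra] V. Rao, *On the Morava K-theories of SO(2n+1)*, Proc. Amer. Math. Soc. 108 (1990).
- [SS] P. Sechin, N. Semenov, *Applications of the Morava K-theory to algebraic groups*, arXiv:1805.09059.
- [St1] R. Steinberg, *On a theorem of Pittie*, Topology 14 (1975).
- [St2] R. Steinberg, *Torsion in reductive groups*, Adv. Math. 15 (1975).
- [Va] W. Vasconcelos, *Ideals generated by R-sequences*, J. Algebra 6 (1967).
- [Ya1] N. Yagita, *Brown–Peterson cohomology groups of exceptional Lie groups*, J. Pure Appl. Algebra 17 (1980).
- [Ya2] N. Yagita, *Algebraic cobordism of simply connected Lie groups*, Math. Proc. Cambridge Philos. Soc. 139 (2005).
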